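\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\LS}{\texttt{LeadSync}}

\title{\LS: Regret-Optimal Distributed Experts with Near-Optimal Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction with expert advice when the rounds are spread over a network. There are $N$ experts and $k$ sites, each linked to a coordinator. In each of $T$ rounds, one site selects an expert, and only that site sees the rewards. An oblivious adversary chooses the sites and the rewards. Full communication gives regret $O(\sqrt{T\log N})$, and silence gives $O(\sqrt{kT\log N})$. Kanade, Liu and Radunovi\'c (2012) posed the problem of trading regret against communication. Their protocol loses a polynomial factor in $k$ in the regret and still sends a number of messages linear in $T$. We settle the problem up to logarithmic factors. Our protocol, \LS, is a distributed Follow-the-Perturbed-Leader policy. It attains the centralized regret $O(\sqrt{T\log N})$ with $\tilde O(\sqrt{kT})$ messages. Conversely, $\Omega(\sqrt{kT\log N})$ messages are needed to improve on silence by more than a constant factor. We also settle the variant in which the coordinator selects the experts: regret $R$ costs $\tilde\Theta(\min\{\sqrt{k}\,T/R,\;T^2/R^2\})$ messages. For two experts, this last bound is tight up to constants.
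\end{abstract}

\section{Introduction}
A service with many front-end servers has to learn from feedback that is scattered among them. Each request arrives at one server, which responds and then learns how good the possible responses were. Pooling all the feedback takes a message per request. Pooling none of it forces every server to learn the same thing separately.

The \textsf{Distributed Experts} problem of Kanade, Liu and Radunovi\'c \cite{KLR} asks what is possible between these extremes when the requests are adversarial. Their work left the optimal trade-off open. In particular, it left open whether a regret bound that does not grow with the number of servers is compatible with a number of messages sublinear in the horizon. We show that it is, and we determine the required number of messages up to logarithmic factors.

\subsection{Problem Formulation}
There are $N\ge2$ experts, $k\ge1$ sites, one coordinator, and $T\ge2$ rounds. An oblivious adversary fixes an \emph{input} $(s_t,x_t)_{t\le T}$, where $s_t\in[k]$ is the active site and $x_t\in[0,1]^N$ is the reward vector. Write $X_t=\sum_{u\le t}x_u$. Following \cite{KLR}, we consider two models.
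\begin{itemize}
\item \textbf{Site prediction.} Site $s_t$ learns that it is active, selects an expert $i_t$, and then observes $x_t$.
\item \textbf{Coordinator prediction.} The coordinator selects $i_t$. After that, site $s_t$ is activated and observes $x_t$.
\end{itemize}
Messages may be exchanged before each selection and after each observation. A message travels between the coordinator and one site, may be initiated by either, and holds $O(N)$ numbers. A broadcast therefore counts as $k$ messages. The regret and the communication of a protocol $\pi$ are
\[
R^\pi=\sup_{\text{inputs}}\E\Big[\max_iX_T(i)-\sum_{t=1}^Tx_t(i_t)\Big],\qquad
C^\pi=\sup_{\text{inputs}}\E[\text{number of messages}].
\]
The parties may use a common clock and shared random bits, although \LS\ needs neither. Our lower bounds allow both, and they allow messages of any length.

For $v\in\mathbb R^N$, let $\gap(v)$ be the largest coordinate minus the second largest. Expert $i$ \emph{leads $v$ by more than $D$} if $v(i)>v(i')+D$ for all $i'\ne i$. We put $\ell=2+\ln N$. The symbols $\tilde O$ and $\tilde\Theta$ hide powers of $\log(NT)$.

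\section{Background and Related Work}
With a single site, the optimal regret is of order $\sqrt{T\log N}$ \cite{CL}. Follow the Perturbed Leader (\textsf{FTPL}) attains it by adding exponential noise to the cumulative rewards and selecting the largest coordinate \cite{KV}. If $k$ sites learn separately, their regrets add up to $O(\sqrt{kT\log N})$.

The closest earlier work is \cite{KLR}. For site prediction with a constant number of experts, it gives regret $O(\sqrt{k^{5(1+\epsilon)/6}\,T})$ with $O(T/k^\epsilon)$ messages, for $\epsilon\in(0,1/5)$. We know of no later improvement. For coordinator prediction, that paper argues that the label-efficient forecaster \cite{CLS}, which uses about $T^2/R^2$ messages, is close to optimal. Theorem~\ref{thm:coord} confirms this for $k\ge T^2/R^2$. For smaller $k$, it shows that sites that may initiate messages can do polynomially better. Jia et al.\ \cite{Jia} study a different distributed model, in which each round's loss is aggregated over all servers. Other work restricts a single learner's switches \cite{GVW,AT} or its subscriptions to experts \cite{Few}.

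A related method is the \texttt{LeadCache} policy of Paria and Sinha \cite{PS} for network caching. It runs \textsf{FTPL} on a \emph{virtual} problem with a perturbation drawn only once. A separate step turns virtual actions into physical ones, either exactly or by Madow's systematic sampling \cite{Madow}. Since the perturbation is fixed, the exact policy causes no network traffic while one action leads by a margin. Paria and Sinha obtain such a margin from a stochastic assumption on the requests. We use the same idea of fixing the perturbation, but have to obtain the margin on adversarial inputs.

We also borrow from distributed monitoring \cite{CMY}. Huang, Yi and Zhang \cite{HYZ} showed that randomized counting has a $\sqrt k$ dependence on the number of sites. Liu, Radunovi\'c and Vojnovi\'c \cite{LRV} track randomly ordered non-monotone counts by sampling more often when the count is near zero. Paying for restarts with negative regret is a device used, for example, in \cite{BLE}.

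\paragraph{Why the usual tools fall short:}
Suppose that the sites simulate \textsf{FTPL} and store its current leader. The first difficulty is that no party can see when the leader changes. The second remains even if the changes are detected for free. Let the difference between two experts sweep up and down with amplitude $k\le\sqrt T$. The perturbed leader then changes $\Theta(\sqrt T)$ times in expectation, typically $\Theta(k)$ rounds apart. Broadcasting these changes costs $\Theta(k\sqrt T)$ messages, and so does having the active sites ask the coordinator throughout. To reach $\sqrt{kT}$, we change the learning rule itself.

\section{Main Results}
\paragraph{1. A perturbed leader that profits from changes of leader:}
We subtract a small handicap from the last expert to have held a clear lead. The policy then earns the amount of the handicap whenever another expert gains a clear lead. After enough such events, the earnings pay for a restart with twice the noise. The regret stays $O(\sqrt{T\log N})$, while the number of clear changes of leader falls to $\tilde O(\sqrt{T/k})$ (Lemma~\ref{lem:virtual}).

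\paragraph{2. Centralized regret with $\tilde O(\sqrt{kT})$ messages:}
\LS\ reproduces every action of this policy with high probability. Its analysis uses an anti-concentration bound for a whole time window, with no dependence on the window's length (Lemma~\ref{lem:window}). The guarantees hold in both models (Theorems~\ref{thm:regret} and~\ref{thm:messages}).

\paragraph{3. A threshold for site prediction:}
With fewer than a constant times $\sqrt{kT\log N}$ messages, the regret is of the same order as with none (Theorem~\ref{thm:site}). Hence the whole benefit of communication is gained within a polylogarithmic range of message budgets.

\paragraph{4. The trade-off for coordinator prediction:}
In this model the trade-off is gradual. We determine it up to logarithmic factors for every $N$, and up to constants for $N=2$ (Theorem~\ref{thm:coord}).

\section{The \LS\ Policy}
\paragraph{The virtual problem:}
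We first design a policy for a learner that sees every reward vector. It has a parameter $q\in(0,1]$ and runs in phases. Set
\[
\tau_r=2^r\sqrt{T/\ell},\qquad M=\lceil12\ell/q\rceil.
\]
The policy maintains an expert $c_t$, called the \emph{champion}. A change of champion within a phase is a \emph{takeover}. Ties are broken by index.

\begin{algorithm}[ht]
\caption{Phase $r=0,1,\dots$ of the virtual policy, started after round $t_0$}
\label{alg:virtual}
\begin{algorithmic}[1]
\STATE $\tau\gets\tau_r$, $h\gets q\tau$.
\STATE If $6\tau\ell\ge T$, the phase is \emph{terminal}: select expert $1$ in all remaining rounds.
\STATE Draw $\gamma_1,\dots,\gamma_N$ independently from the exponential law with mean $1$.
\STATE Define $\Theta_t=\tau\gamma+X_t-X_{t_0}$ for $t\ge t_0$, and set $c_{t_0}\gets\arg\max_i\gamma_i$.
\FOR{$t=t_0+1,\dots,T$}
\STATE Select $i_t\gets\arg\max_i\big(\Theta_{t-1}(i)-h\mathbf 1\{i=c_{t-1}\}\big)$.
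\STATE If some $i$ leads $\Theta_t$ by more than $h$, set $c_t\gets i$. Otherwise set $c_t\gets c_{t-1}$.
\STATE If the phase has now had $M$ takeovers, end it and start phase $r+1$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:virtual}
For every $q\in(0,1]$, the virtual policy has expected regret at most $6\sqrt{T\ell}$. It has at most $\lceil\log_2T\rceil$ non-terminal phases.
\end{lemma}
\paragraph{Proof outline:}
The largest handicapped score serves as a potential. Except in near-ties, it grows by no more than the policy's reward. At a takeover the handicap moves to the top expert, so the potential falls by $h$ at no cost. See Section~\ref{pf:virtual}.

\subsection{Distributed implementation}
We now translate the virtual policy into a protocol. Set
\begin{equation}\label{eq:param}
L=\lceil\log_2T\rceil,\quad \lambda=\ln(3NT^4),\quad K=\max\{k,\lceil\lambda\rceil\},\quad
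q=\sqrt{KL\ell/T},\quad \varepsilon_j=5\cdot2^j\sqrt{K\lambda}.
\end{equation}
If $q>1$, \LS\ runs the virtual policy with parameter $1$ under full communication. This takes at most $3T\le3\sqrt{KL\ell T}$ messages and meets all the bounds below. From now on, assume $q\le1$.

All parties know a \emph{level} $j\in\{0,\dots,L\}$. Each site stores the champion and the sum of the reward vectors it has observed. The coordinator keeps an estimate $\hat X$ of $X_t$. The operation $\textsc{Sync}(j')$ announces the new level $j'$, collects the local sums, and resets $\hat X$ to its exact value. It costs $2k$ messages.

At the start of a non-terminal phase, the coordinator calls $\textsc{Sync}(0)$, records $X_{t_0}$, draws $\gamma$, and broadcasts the champion. It then works with $\hat\Theta=\tau\gamma+\hat X-X_{t_0}$. A terminal phase is announced by one broadcast and is otherwise silent.

\begin{algorithm}[ht]
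\caption{Round $t$ of \LS\ in a non-terminal phase}
\label{alg:physical}
\begin{algorithmic}[1]
\STATE If $j\ge1$, site $s_t$ selects the stored champion. If $j=0$, it asks the coordinator, which applies line 6 of Algorithm~\ref{alg:virtual} to $\hat\Theta$.
\STATE With probability $2^{-j}$, site $s_t$ \emph{reports} $x_t$. If it does not, the round ends.
\STATE $\hat X\gets\hat X+2^jx_t$.
\STATE If $j<L$ and this is the $K$th report since the last \textsc{Sync}, call $\textsc{Sync}(j+1)$. This is a \emph{rise}.
\WHILE{$j\ge1$ and $\gap(\hat\Theta)\le h+2\varepsilon_j$}
\STATE Call $\textsc{Sync}(j-1)$. This is a \emph{drop} from level $j$.
\ENDWHILE
\STATE Apply lines 7--8 of Algorithm~\ref{alg:virtual} to $\hat\Theta$, and broadcast any new champion.
\end{algorithmic}
\end{algorithm}

The coordinator always knows the next selection, so the same protocol serves for coordinator prediction.

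\begin{lemma}\label{lem:faithful}
Run \LS\ and the virtual policy with the same perturbations. With probability at least $1-1/T$, they have the same phases, champions and selections.
\end{lemma}
The proof is in Section~\ref{pf:faithful}. The exceptional event changes the expected reward by at most $1$, so the two lemmas give our regret bound.

\begin{theorem}\label{thm:regret}
In both models, $R^{\LS}\le6\sqrt{T(2+\ln N)}+1$.
\end{theorem}

\subsection{Systematic rounding for two experts}
For coordinator prediction with two experts, a simpler translation avoids all logarithms. Let $g^s$ be the sum of $x_t(1)-x_t(2)$ over the rounds that site $s$ has seen. Put $w=\sqrt{T/k}$, and draw shared independent offsets $U_1,\dots,U_k$ uniformly from $[0,1)$. As in systematic sampling \cite{Madow}, site $s$ rounds its running sum on a randomly shifted grid. It keeps $n_s=\lfloor g^s/w+U_s\rfloor$ and reports this integer whenever it changes. The coordinator selects expert $1$ if $\sum_s(n_s-U_s+\frac12)\ge0$, and expert $2$ otherwise.

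\begin{proposition}\label{prop:two}
This protocol has regret at most $\sqrt T$ and communication at most $\sqrt{kT}$.
\end{proposition}
Here the rounding errors themselves act as the \textsf{FTPL} perturbation. Their law does not depend on the input, a fact familiar from dithering \cite{Sch} and from the lazy leader of \cite{KV}. The proof is in Section~\ref{pf:two}.

\section{Bounding the Number of Messages}
\LS\ drops a level only when the top two scores are close. At a fixed time, they are within $D$ of each other with probability at most $D/\tau$. A union bound over a window would multiply this by the window's length. The next lemma avoids that factor by setting aside the windows in which the lead clearly changes hands. Those windows contain a takeover, so each phase has at most $M$ of them.

\begin{lemma}\label{lem:window}
Let $(v_t)_{t\in W}$ be a fixed, finite, nonempty family in $\mathbb R^N$. Let $\Theta_t=v_t+\tau\gamma$, where the $\gamma_i$ are independent exponentials with mean $1$. For every $D>0$, with probability at least $1-4D/\tau$, one of the following holds:
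\begin{enumerate}
\item[(a)] one expert leads $\Theta_t$ by more than $D$ for every $t\in W$;
\item[(b)] two different experts each lead $\Theta_t$ by more than $D$ for some $t\in W$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:messages}
In both models,
\[
C^{\LS}=O\big(L\sqrt{K\lambda\ell T}\big)=O\big(\sqrt{kT\log N}\,\log T\,\log(NT)\big).
\]
\end{theorem}
The proofs are in Sections~\ref{pf:window} and~\ref{pf:messages}.

\section{Minimax Lower Bounds}
\begin{theorem}[Site prediction]\label{thm:site}
If $T\ge k\lfloor\log_2N\rfloor$, every protocol $\pi$ for site prediction satisfies
\[
R^\pi+C^\pi\ge\tfrac15\sqrt{kT\lfloor\log_2N\rfloor}.
\]
\end{theorem}

\begin{theorem}[Coordinator prediction]\label{thm:coord}
Let $10\sqrt{T\ell}\le R\le T/544$, and put
\[
F=\min\Big\{\frac{\sqrt k\,T}{R},\ \frac{T^2}{R^2}\Big\}.
\]
Every protocol for coordinator prediction with regret at most $R$ has communication $\Omega(F)$. Some protocol has regret at most $R$ and communication $O(F\log N\log^2(NT))$. For $N=2$, communication $O(F)$ suffices.
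\end{theorem}

\paragraph{Proof outline:}
Theorem~\ref{thm:site} repeats each random reward vector once at every site, in the manner of lower bounds for limited switching \cite{GVW,AT}. A site can exploit the repetition only if it receives a message. Theorem~\ref{thm:coord} hides one slightly biased window among many balanced ones. Detecting the bias takes $\Omega(k)$ messages per window, as in the gap-majority arguments of \cite{HYZ,WZ}. Exact balance prevents the coordinator from recovering its loss in the other windows. See Sections~\ref{pf:site} and~\ref{pf:coord}.

\paragraph{Optimality of \LS:}
In the range of Theorem~\ref{thm:site}, a protocol with communication at most $\frac1{10}\sqrt{kT\lfloor\log_2N\rfloor}$ has regret $\Omega(\sqrt{kT\log N})$. Silence already achieves this order. With $O(\log T\log(NT))$ times that many messages, \LS\ achieves the order of the centralized optimum.

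\section{Conclusion and Future Work}
We have determined the trade-off between regret and communication in both versions of the \textsf{Distributed Experts} problem, up to logarithmic factors in the number of messages. For site prediction, we do not know whether any such factor is necessary. Our bounds count messages rather than bits, and they assume an oblivious adversary. The optimal number of bits for large $N$ and the corresponding problem with bandit feedback are natural next questions.

\clearpage
\section{Supplementary Material}
Let $Y$ be exponential with mean $\tau$. For every real $b$ and all $D,h\ge0$,
\begin{equation}\label{eq:exp}
\P(b\le Y\le b+D)\le\frac D\tau\,\P(Y\ge b),\qquad
\P(Y\ge b-h)\le e^{h/\tau}\,\P(Y\ge b).
\end{equation}
Fix $v\in\mathbb R^N$ and an expert $i$, and condition on $\gamma_{-i}=(\gamma_{i'})_{i'\ne i}$. By the first inequality, the probability that $i$ maximizes $v+\tau\gamma$ with margin at most $D$ is at most $D/\tau$ times the probability that $i$ is the maximizer. The maximizer is almost surely unique, so summing over $i$ gives the standard bound \cite{KV}
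\begin{equation}\label{eq:gap}
\P\big(\gap(v+\tau\gamma)\le D\big)\le D/\tau.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:virtual}}\label{pf:virtual}
A non-terminal phase $r$ has $2^r<\sqrt T$, which gives the bound on the number of phases. Consider one such phase and condition on the earlier ones. Then $t_0$ is fixed and $\gamma$ is fresh. We regard $\Theta_t$ as defined for all $t_0\le t\le T$, even after the phase ends.

\paragraph{(A) Near-ties are rare.}
Let $e_c$ be the $c$th unit vector. Let $B_t$ be the event that $\gap(\Theta_t-he_c)\le1$ for \emph{some} $c\in[N]$. Allowing every $c$ lets us ignore how the champion depends on $\gamma$. We claim that
\begin{equation}\label{eq:tie}
\P(B_t)\le5/\tau.
\end{equation}
Fix $i$ and condition on $\gamma_{-i}$. Let $i^*$ maximize $\Theta_t$ among the other experts. Let $a$ be the number such that $i$ maximizes $\Theta_t$ exactly when $\tau\gamma_i\ge a$. If $i$ maximizes $\Theta_t-he_c$ with margin at most $1$, then $\tau\gamma_i\in[b,b+1]$, where $b$ is one of three numbers determined by $\gamma_{-i}$:
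\begin{itemize}
\item $b=a+h$ if $c=i$;
\item $b$ is a certain point of $[a-h,a]$ if $c=i^*$;
\item $b=a$ for every other $c$.
\end{itemize}
By \eqref{eq:exp} and $h\le\tau$, these three intervals have total probability at most $\frac{2+e}{\tau}\P(\tau\gamma_i\ge a\mid\gamma_{-i})$. Taking expectations and summing over $i$ proves \eqref{eq:tie}.

\paragraph{(B) Each takeover earns $h$.}
Define
\[
\Psi_t=\max_i(\Theta_t-he_{c_t})(i),\qquad \Psi_t^-=\max_i(\Theta_t-he_{c_{t-1}})(i).
\]
Always $\Psi_t^-\le\Psi_{t-1}+1$. If $B_{t-1}$ fails, then $i_t$ leads the handicapped scores by more than $1$, so $\Psi_t^-=\Psi_{t-1}+x_t(i_t)$. Hence
\[
\Psi_t^--\Psi_{t-1}\le x_t(i_t)+\mathbf 1\{B_{t-1}\}.
\]
Without a takeover, $\Psi_t=\Psi_t^-$. At a takeover, $c_t\ne c_{t-1}$ leads $\Theta_t$ by more than $h$. In that case $\Psi_t^-=\Theta_t(c_t)$ and $\Psi_t=\Theta_t(c_t)-h$.

Suppose that the phase ends at $t_1$ after $m$ takeovers. Summing over its rounds gives
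\[
\Psi_{t_1}-\Psi_{t_0}+hm\le\sum_{t=t_0+1}^{t_1}x_t(i_t)+\sum_{t=t_0}^{T-1}\mathbf 1\{B_t\}.
\]
We have $\Psi_{t_0}\le\tau\max_i\gamma_i$. Since $\gamma\ge0$, we also have $\Psi_{t_1}\ge\max_i(X_{t_1}-X_{t_0})(i)-h$. So the regret of the phase against its own best expert is at most
\[
\tau\max_i\gamma_i+h+\sum_{t=t_0}^{T-1}\mathbf 1\{B_t\}-hm.
\]
Now use $\E\max_i\gamma_i\le1+\ln N$, $h\le\tau$, \eqref{eq:tie}, and $T/\tau\le\tau\ell$. The conditional expected regret of the phase is at most $6\tau\ell-h\,\E m$.

\paragraph{(C) Summing over phases.}
Let $p_0=1$, and let $p_{r+1}$ be the probability that phase $r$ is reached and has $M$ takeovers. Since $q\tau_rM\ge12\tau_r\ell=6\tau_{r+1}\ell$, a non-terminal phase $r$ contributes at most
\[
6\ell(\tau_rp_r-\tau_{r+1}p_{r+1})
\]
in expectation. The terminal phase $r$ contributes at most $Tp_r\le6\ell\tau_rp_r$. The total regret is at most the sum of the phase regrets. The bounds telescope to $6\ell\tau_0=6\sqrt{T\ell}$. \hfill$\blacksquare$

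\subsection{Proof of Lemma~\ref{lem:faithful}}\label{pf:faithful}
Draw independent coins $\xi_t^j\sim\mathrm{Bernoulli}(2^{-j})$ for all $t$ and $j$, independently of the perturbations. If round $t$ starts at level $j$, let the active site report exactly when $\xi_t^j=1$. Let $G$ be the event that
\begin{equation}\label{eq:good}
\Big|\sum_{t\in I}(\xi_t^j-2^{-j})\,y_t\Big|\le5\sqrt{K\lambda}
\end{equation}
for all $1\le j\le L$, all intervals $I\subseteq[T]$ with $|I|\le8K2^j$, and each of the $N+1$ sequences $y_t=x_t(i)$ and $y_t=1$.

The summands are independent, centered and bounded by $1$, with total variance at most $8K$. By Bernstein's inequality and $\lambda\le K$, one instance of \eqref{eq:good} fails with probability at most
\[
2\exp\Big(-\frac{25K\lambda}{16K+\frac{10}3\sqrt{K\lambda}}\Big)\le2e^{-\lambda}.
\]
There are at most $(N+1)T^3$ instances, and $2(N+1)\le3N$. Thus $\P(G)\ge1-1/T$. Assume $G$ from now on.

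At a level $j\ge1$, at most $8K2^j$ rounds have passed since the last \textsc{Sync}. For $j=L$, this holds because $2^L\ge T$. For $j<L$, \eqref{eq:good} with $y_t=1$ shows that $8K2^j$ rounds would produce at least $3K$ reports, which forces a rise. Multiplying \eqref{eq:good} by $2^j$ now shows that, once the report of round $t$ (if any) has been added,
\begin{equation}\label{eq:acc}
\|\hat X-X_t\|_\infty\le\varepsilon_j\quad\text{at level }j\ge1.
\end{equation}
At level $0$ every round is reported, so $\hat X=X_t$.

We argue by induction on $t$. Both policies start a phase with the same scores and champion, and \LS\ starts it at level $0$. Suppose that they agree through the selection of $i_t$. Consider the level $j$ in round $t$ after any rises and drops.

If $j=0$, the round had a report and $\hat\Theta=\Theta_t$. The coordinator therefore computes $c_t$ correctly, and also $i_{t+1}$ if the phase continues.

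If $j\ge1$, then $\hat\Theta$ and $j$ are unchanged since the while loop last finished. So the stored champion $c$ leads $\hat\Theta$ by more than $h+2\varepsilon_j$. By \eqref{eq:acc}, it leads $\Theta_t$ by more than $h$. The virtual policy then has $c_t=c$. If the phase continues, it selects $c$ in the next round despite the handicap, as does \LS.

The champions agree in both cases, so the takeovers and the ends of phases agree too. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:two}}\label{pf:two}
Put $z_t=x_t(1)-x_t(2)$ and $g_t=\sum_{u\le t}z_u$. Let $a_t=1$ if $i_t=1$, and $a_t=-1$ otherwise. The regret on this input equals
\begin{equation}\label{eq:two}
\tfrac12\Big(|g_T|-\sum_ta_tz_t\Big).
\end{equation}
In each round, the active site's integer changes with probability at most $|z_t|/w\le1/w$. So the communication is at most $T/w=\sqrt{kT}$.

At any fixed time, $n_s-U_s+\frac12-g^s/w$ is $\frac12$ minus the fractional part of $g^s/w+U_s$. These $k$ variables are independent and uniform on $(-\frac12,\frac12]$. Let $Z$ be $w$ times a sum of $k$ such variables, and let $\Phi(g)=\E|g+Z|$. Then
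\[
\E a_t=\E\operatorname{sign}(g_{t-1}+Z)=\Phi'(g_{t-1}).
\]
Every hyperplane section of the unit cube has volume at most $\sqrt2$ \cite{Ball}. So the density of $Z$ is at most $\sqrt2/(w\sqrt k)=\sqrt{2/T}$, and $\Phi'$ is $2\sqrt{2/T}$-Lipschitz. It follows that
\[
\Phi(g_t)-\Phi(g_{t-1})\le z_t\,\E a_t+\sqrt{2/T}.
\]
Sum over $t$, and use $\Phi(g_T)\ge|g_T|$ and $\Phi(0)\le\sqrt{T/12}$. The expectation of \eqref{eq:two} is at most $\frac12(\sqrt{T/12}+\sqrt{2T})\le\sqrt T$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:window}}\label{pf:window}
We ignore ties, which have probability zero. Fix $u\in W$ and let $g$ be the maximizer of $\Theta_u$. For each expert $c$, define a vector $y^c$ by
\[
y^c(i)=\tau\gamma_i+\max_{t\in W}\big(v_t(i)-v_t(c)\big).
\]
Put $y=y^g$. We first show that
\begin{equation}\label{eq:y}
\P(\gap(y)\le D)\le3D/\tau.
\end{equation}
This does not follow directly from \eqref{eq:gap}, because $g$ depends on $\gamma$.

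Fix $i$ and condition on $\gamma_{-i}$. Let $i^*$ maximize $\Theta_u$ among the other experts, so that $g\in\{i,i^*\}$. Let $b_1$ and $b_2$ be the thresholds for $\tau\gamma_i$ above which $i$ maximizes $y^i$ and $y^{i^*}$, respectively. Both are determined by $\gamma_{-i}$. If $i$ maximizes $y$ with margin at most $D$, then
\[
\tau\gamma_i\in[b_1,b_1+D]\cup[b_2,b_2+D].
\]
If $\tau\gamma_i>b_1$, then $\tau\gamma_i>\tau\gamma_{i'}+v_u(i')-v_u(i)$ for every $i'\ne i$, so $g=i$. If $\tau\gamma_i>b_2$, then either $g=i$, or $g=i^*$ and $i$ maximizes $y$. By \eqref{eq:exp},
\[
\P\big(i\text{ maximizes }y,\ \gap(y)\le D\big)\le\frac D\tau\Big(2\,\P(g=i)+\P(i\text{ maximizes }y)\Big).
\]
Summing over $i$ gives \eqref{eq:y}.

By \eqref{eq:gap} and \eqref{eq:y}, with probability at least $1-4D/\tau$, both $\gap(\Theta_u)$ and $\gap(y)$ exceed $D$. Assume this, and let $i$ maximize $y$.

If $i=g$, then for all $t\in W$ and $i'\ne g$,
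\[
\Theta_t(i')-v_t(g)\le y(i')<y(g)-D=\Theta_t(g)-v_t(g)-D.
\]
This is (a). If $i\ne g$, choose $t$ attaining the maximum in $y(i)$. For all $i'\ne i$,
\[
\Theta_t(i)-v_t(g)=y(i)>y(i')+D\ge\Theta_t(i')-v_t(g)+D.
\]
So $i$ leads $\Theta_t$ by more than $D$, while $g$ leads $\Theta_u$ by more than $D$. This is (b). \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:messages}}\label{pf:messages}
We use the coins $\xi_t^j$ and the event $G$ from Section~\ref{pf:faithful}.

\paragraph{(A) It suffices to count drops.}
The expected total number of reports at level $L$ is at most $T2^{-L}\le1$. Set these aside. A call to \textsc{Sync}, together with the reports and queries before the next call, costs at most $2k+K+2K\le5K$ messages. Each phase starts at level $0$, so within it
\[
\#\text{drops}\le\#\text{rises}\le\#\text{drops}+L.
\]
Including its broadcasts, a non-terminal phase therefore costs
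\begin{equation}\label{eq:cost}
O\big(K(L+M+\#\text{drops})\big).
\end{equation}
Each rise uses $K$ new reports, so any run has at most $T/K$ drops. Every run thus costs $O(T+KL(L+M))$. As $KL\le T$, the complement of $G$ contributes only $O(L+M)$ to the expectation.

\paragraph{(B) Drops occur in busy windows.}
Fix a non-terminal phase of the \emph{virtual} policy and a level $j\ge1$. Cut $\{t_0+1,\dots,T\}$ into consecutive windows of length $K2^j$, the last possibly shorter. Put $D_j=h+4\varepsilon_j$. Call a window \emph{busy} if it contains a round $t$ of this phase with $\gap(\Theta_t)\le D_j$. The windows and their status depend only on the input and the perturbations. They are independent of the coins.

On $G$, the two policies have the same phases. A drop from level $j$ in round $t$ implies $\gap(\Theta_t)\le D_j$, by \eqref{eq:acc}. Such drops therefore occur only in busy windows. Between two of them there is a rise from level $j-1$, which needs $K$ new reports at that level. So a window $W$ contains at most
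\[
1+\frac1K\sum_{t\in W}\xi_t^{j-1}
\]
drops from level $j$ in this phase. Given the perturbations, this quantity has mean at most $3$. Hence
\begin{equation}\label{eq:drops}
\E\big[\mathbf 1_G\cdot\#\text{drops from level }j\big]\le3\,\E[\#\text{busy windows}].
\end{equation}

\paragraph{(C) Few windows are busy.}
Condition on the earlier phases. Apply Lemma~\ref{lem:window} to each full window, with $v_t=X_t-X_{t_0}$ and $D=D_j$. A window satisfying (a) is not busy.

A busy window satisfying (b) contains a takeover of this phase. To see this, let different experts lead by more than $D_j\ge h$ at times $t<t'$ in the window. If the phase includes round $t'$, then $c_t\ne c_{t'}$. Otherwise the phase ends inside the window, and it ends with a takeover. So at most $M$ busy windows satisfy (b).

Counting the last window separately, we obtain
\begin{equation}\label{eq:busy}
\E[\#\text{busy windows}]\le M+1+\frac{T}{K2^j}\cdot\frac{4D_j}{\tau}
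=M+1+\frac{4qT}{K2^j}+\frac{80T\sqrt{K\lambda}}{K\tau}.
\end{equation}

\paragraph{(D) Summation.}
Sum \eqref{eq:drops} and \eqref{eq:busy} over $j=1,\dots,L$ and substitute in \eqref{eq:cost}. On $G$, phase $r$ contributes
\[
O\Big(KLM+qT+\frac{LT\sqrt{K\lambda}}{\tau_r}\Big)
\]
to the expected number of messages. By \eqref{eq:param} and $M\le13\ell/q$, the first two terms are $O(\sqrt{KL\ell T})$. There are at most $L$ non-terminal phases, and $\sum_r1/\tau_r\le2\sqrt{\ell/T}$. The total is
\[
O\big(L^{3/2}\sqrt{K\ell T}+L\sqrt{K\lambda\ell T}\big)=O\big(L\sqrt{K\lambda\ell T}\big),
\]
since $L=O(\lambda)$. This absorbs the terms set aside in (A) and the terminal broadcast. The second form of the bound follows from $K\le k\lceil\lambda\rceil$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:site}}\label{pf:site}
Let $m=\lfloor\log_2N\rfloor$ and $n=\lfloor T/(km)\rfloor\ge T/(2km)$. Form $m$ groups of $n$ blocks, each block consisting of $k$ consecutive rounds. Every site is active once in each block. Give each block $b$ an independent uniform sign $\sigma_b$.

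Index $2^m$ of the experts by $u\in\{-1,1\}^m$. Throughout a block $b$ of group $g$, expert $u$ has reward $(1+u_g\sigma_b)/2$. All other rewards, including those of leftover rounds, are $1/2$.

A sum $S$ of $n$ independent uniform signs has $\E S^2=n$ and $\E S^4\le3n^2$. H\"older's inequality gives $\E|S|\ge\sqrt{n/3}$. The best expert matches the sign of the sum in every group, so
\begin{equation}\label{eq:best}
\E\max_iX_T(i)\ge\frac T2+\frac{km}2\sqrt{\frac n3}\ge\frac T2+\frac15\sqrt{kTm}.
\end{equation}

Fix a block $b$ and a site. Define the site's \emph{default} as the expert it would select if it received no message between the start of the block and its selection. The site observes no reward during that period. Its default is therefore determined by its earlier state and the random bits, and is independent of $\sigma_b$. So the default has expected reward $1/2$.

The actual selection differs from the default only if the site receives a message in this block, and the difference gains at most $1$. Each message is charged to at most one selection. The protocol's expected reward is thus at most $T/2+C^\pi$. Comparing with \eqref{eq:best} proves the theorem. \hfill$\blacksquare$

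\subsection{Proof of Theorem~\ref{thm:coord}}\label{pf:coord}
\paragraph{(A) The upper bound.}
Let $a=\lfloor R^2/(100T\ell)\rfloor\ge1$. Split the rounds into $n=\lceil T/a\rceil\le2T/a$ batches of length $a$, padding the last with zero rewards. Then $n=O(\ell T^2/R^2)$. Using shared randomness, mark one uniform round in each batch, independently. Run an $n$-round protocol on the marked rounds, and use its $b$th selection throughout batch $b$.

That selection is independent of the mark in batch $b$. So the expected real reward is $a$ times the expected reward on the marked rounds. The same holds for every fixed expert. Given the marks, the marked rounds form a fixed input. If the $n$-round protocol has regret at most $7\sqrt{n\ell}$, the real regret is therefore at most
\[
7a\sqrt{n\ell}\le7\sqrt{2aT\ell}\le R.
\]
Three protocols meet this requirement:
\begin{itemize}
\item the virtual policy with every marked round reported, using $n$ messages;
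\item \LS, using $O(\sqrt{kn\ell}\log^2(NT))$ messages;
\item for $N=2$, the protocol of Proposition~\ref{prop:two}, using $\sqrt{kn}$ messages.
\end{itemize}
Taking the cheapest gives both upper bounds.

\paragraph{(B) The lower bound for $k<256$.}
Let a protocol have regret at most $R$ and communication $C$. We may assume $N=2$, by making the other experts copies of the first.

Use one site and blocks of length $b=\lceil100R^2/T\rceil\le101R^2/T\le T$. Give each block an independent sign, as in Section~\ref{pf:site} with $m=1$. The calculation in \eqref{eq:best} shows that the best expert earns at least $T/2+\sqrt{bT}/5\ge T/2+2R$ in expectation.

The selections that the coordinator would make in a block without receiving a message are independent of the block's sign. One message gains at most $b$. Thus $R+bC\ge2R$, and $C\ge T/(101R)=\Omega(F)$.

\paragraph{(C) The inputs for $k\ge256$.}
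Let $\sqrt\kappa$ be the largest multiple of $16$ not exceeding $\min\{\sqrt k,\,T/(34R)\}$. This minimum is at least $16$, so $\sqrt\kappa$ is at least half of it. We use $\kappa$ of the sites. Set
\[
d=\frac{\sqrt\kappa}{16},\qquad \mu=\frac{2d}\kappa=\frac1{8\sqrt\kappa},\qquad
P=\lceil33R\sqrt\kappa\rceil\le34R\sqrt\kappa\le T,\qquad n=\lfloor T/P\rfloor.
\]
Form $n$ windows of $P$ rounds. In leftover rounds, both rewards are $1/2$. In each window, assign a sign to each of the $\kappa$ sites. In each round, the active site is uniform and independent of everything else. The reward vector is $\big(\frac{1+z_t}2,\frac{1-z_t}2\big)$, where $z_t$ is the active site's sign.

Under $\P_0$, the assignments in different windows are independent and uniform among those with exactly $\kappa/2$ plus signs. Choose a window $W$ in which the expected number of messages under $\P_0$ is at most $C/n$. For $\sigma\in\{-1,1\}$, let $\P_\sigma$ be the same law, except that $W$ has exactly $\kappa/2+\sigma d$ plus signs.

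Define $a_t$ as in \eqref{eq:two}, and let $A=\frac1P\sum_{t\in W}a_t$. The coordinator selects before the active site is drawn. Given the assignments and the past, $z_t$ has mean $\sigma\mu$ in $W$ and mean $0$ elsewhere. Since $|g_T|\ge\sigma g_T$, \eqref{eq:two} yields
\begin{equation}\label{eq:reg}
R\ge\frac{P\mu}2\big(1-\E_\sigma[\sigma A]\big)\qquad\text{for }\sigma\in\{-1,1\}.
\end{equation}

\paragraph{(D) Messages as queries.}
Fix the protocol's random bits, the sequence of active sites, and the assignments outside $W$. These have the same law under all three measures and are independent of the assignment in $W$.

Simulate the protocol during $W$ while revealing signs only as needed. For each unrevealed site, run two copies, one for each sign, with the same incoming messages. As soon as either copy would send a message, reveal that site's sign and keep the correct copy. If several sites qualify at once, reveal them in index order. Both copies of an unrevealed site have been silent, so the revealed signs determine the coordinator's whole view, including what it can infer from silence.

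Let $Q$ be the number of reveals, and let $m=\kappa/4$. If $Q<m$, reveal further signs in index order. Let $\beta\in\{-1,1\}^m$ list the first $m$ revealed signs. Each revealed site is determined by the earlier revealed signs. Thus $\beta$ is a sample without replacement from the $\kappa$ signs. It determines whether $Q\le m$, and on that event it determines $A$.

Under $\P_0$, each of the first $m$ draws takes either value with conditional probability at least $1/4$. At least one of the two values makes the revealed site send a message. Hence
\begin{equation}\label{eq:query}
\frac Cn\ge\frac14\,\E_0\min\{Q,m\}\ge\frac\kappa{16}\,\P_0(Q>m).
\end{equation}

\paragraph{(E) Few queries do not reveal the bias.}
Given the same $i<m$ earlier draws, the probabilities of a plus sign under $\P_\sigma$ and $\P_0$ differ by $d/(\kappa-i)\le4d/(3\kappa)$. The probability under $\P_0$ lies in $[\frac14,\frac34]$. For Bernoulli laws, $\mathrm{KL}(p\|p')\le(p-p')^2/(p'(1-p'))$. By the chain rule, the divergence between the two laws of $\beta$ is at most
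\[
\frac\kappa4\cdot\Big(\frac{4d}{3\kappa}\Big)^2\cdot\frac{16}3=\frac1{108}.
\]
By Pinsker's inequality, their total variation distance is less than $1/8$.

Let $f_\sigma=\sigma A$ if $Q\le m$, and $f_\sigma=1$ otherwise. Given the variables fixed in (D), this is a function of $\beta$ with values in $[-1,1]$. Therefore
\[
\E_\sigma[\sigma A]\le\E_\sigma f_\sigma\le\E_0f_\sigma+\tfrac14,
\qquad\text{and}\qquad \tfrac12(f_1+f_{-1})=\mathbf 1\{Q>m\}.
\]
Suppose that $C\le n\kappa/128$. Then \eqref{eq:query} gives $\P_0(Q>m)\le1/8$, so some $\sigma$ has $\E_\sigma[\sigma A]\le1/2$. For this $\sigma$, \eqref{eq:reg} gives
\[
R\ge\frac{P\mu}4=\frac P{32\sqrt\kappa}>R,
\]
a contradiction. We conclude that
\[
C>\frac{n\kappa}{128}\ge\frac{\kappa T}{256P}\ge\frac{\sqrt\kappa\,T}{256\cdot34\,R}=\Omega(F).
\]
\hfill$\blacksquare$

\end{document}
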